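# Planar Brownian motion has pivoting points of angle 3π/8, but none of angle 3π/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pivoting point of angle α is a point of a planar Brownian path around which one half of the path can locally be rotated through the angle α without meeting the other half. Beffara proved that such points exist for α < (log 2)²/2π ≈ 0.076, and his simulations suggest a critical angle close to 3π/4. We prove that they exist for all α < 169π/450 ≈ 1.18, and that the critical angle is strictly less than 3π/4. More generally, we determine Beffara's exponent ξ(A) within a factor 1.3 for every closed proper subset A of the unit circle. The main tool is an exact identity for the corners of a staircase domain.

## 1. Introduction

Throughout, A is a non-empty closed proper subset of the unit circle. Let B¹, B² be independent planar Brownian motions started uniformly on the unit circle and stopped at radius eⁿ. Let pₙ(A) be the probability that the trace of B¹ does not meet A·B². Beffara [B] introduced the exponent

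$$\xi(A)=-\lim_{n\to\infty}\tfrac1n\log p_n(A)$$

and, for a planar Brownian path B[0,1], the set

$$\mathcal E_A=\{B_t:\ \exists\varepsilon>0,\ (B[t-\varepsilon,t)-B_t)\cap A\cdot(B(t,t+\varepsilon]-B_t)=\emptyset\}.$$

For the arc $C_\alpha=\{e^{i\theta}:0\le\theta\le\alpha\}$, the points of $\mathcal E_{C_\alpha}$ are the *pivoting points of angle α*. Let $\alpha_c$ be the supremum of the angles for which they exist with positive probability.

### Known results

The case α = 0 is that of local cut points. Burdzy [Bu] proved that cut points exist, Lawler [L] showed that their dimension is 2 − ξ({1}), and Lawler, Schramm and Werner [LSW] proved that ξ({1}) = 5/4.

We use the following results of [B].

* **(B1)** The exponent ξ(A) exists and is finite. It is non-decreasing in A, invariant under rotations of A, and continuous for the Hausdorff metric.
* **(B2)** If ξ(A) < 2, then almost surely $\mathcal E_A$ is dense in the path and has Hausdorff dimension 2 − ξ(A). If ξ(A) > 2, it is almost surely empty.
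* **(B3)** If A is a *regular polygon*, meaning a rotation of the set of m-th roots of unity for some m ≥ 1, then ξ(A) = 5m/4.

The best explicit upper bound for arcs that I know of is still that of [B, §4.2]:

$$\frac{2\pi-\alpha}{2\pi}\,\xi(C_\alpha)\le 2-\frac{(\log2)^2}{2\pi^2}=1.9756\ldots$$

It gives $\alpha_c\ge(\log 2)^2/2\pi\approx0.076$.

In the other direction, a remark stated without proof in [B, §4.1] implies that the left side is at least 5/4, and hence that $\alpha_c\le3\pi/4$. On the basis of heuristics and simulations, [B, §4.3] proposes the approximation

$$\xi(\{1,e^{i\theta}\})\simeq\frac{5\pi/2}{2\pi-\theta},\qquad 0\le\theta\le\pi.\tag{1}$$

### New results

Let g(A) ∈ (0, 2π] be the length of the longest arc in the complement of A.

**Theorem.** *For every non-empty closed proper subset A of the unit circle,*

$$\frac54\ \le\ \frac{g(A)}{2\pi}\,\xi(A)\ \le\ \frac{731}{450}=1.6244\ldots$$

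*Equality holds on the left if and only if A is a regular polygon.*

**Corollary.**

1. *For 0 < α < 169π/450, the pivoting points of angle α are almost surely dense in the path, and*
$$0<2-\frac{731\pi}{225(2\pi-\alpha)}\le\dim_H\mathcal E_{C_\alpha}<2-\frac{5\pi}{2(2\pi-\alpha)}.$$
2. *For some α < 3π/4 there is almost surely no pivoting point of angle α. Thus*
$$\frac{3\pi}8<\frac{169\pi}{450}\le\alpha_c<\frac{3\pi}4.$$
3. *Formula (1) is exact only for θ = 0 and θ = π. For 0 < θ < π the exponent is strictly larger.*

The explicit angle therefore rises from about 4.4° to 67.6°, which is more than half of the true critical angle. We do not determine $\alpha_c$. The strict inequalities are not quantified, and they are compatible with (1) being numerically very accurate.

### Method

We attach conformally defined weights to the Pareto-maximal points of a finite planar set, and show that they sum to 1. In Schwarz–Christoffel coordinates they are Kerov's transition probabilities for two interlacing sequences [Ke]. Splitting a random walk at such a point, as in Sparre Andersen's classical argument, turns the identity into a lower bound for a probability. The idea of bounding an intersection exponent by means of an exact identity goes back to Lawler and to Burdzy–Lawler [BL]. A deterministic compression inequality then improves the constant.

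The lower bound combines a topological reduction to A = {1} with a pattern argument in the spirit of Kesten [Ks].

## 2. Preliminaries

We write z = x + iy. The positive constants c, C may change from line to line.

### Logarithmic coordinates

Up to a time change, $B^j=\exp W^j$, where W¹, W² are independent planar Brownian motions started on the imaginary axis. Let $\tau^j_n$ be the hitting time of {x = n} by $W^j$, and put

$$K^j_n=W^j[0,\tau_n^j],\qquad \Lambda=\{\theta\in\mathbb R:e^{i\theta}\in A\}.$$

The event defining pₙ(A) becomes

$$K_n^1\cap(K^2_n+i\Lambda)=\emptyset.\tag{2}$$

Let $\bar p_n(A)$ be the supremum of the probability of (2) over all starting points on the imaginary axis. From any point of the unit circle, the hitting distribution of the circle of radius e has a uniformly bounded density. Hence $p_n\le\bar p_n\le Cp_{n-1}$, and $\bar p_n(A)$ also has exponent ξ(A). Here n need not be an integer.

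### Channels

A *channel* is a domain

$$\Omega=\{x+iy: f_-(x)<y<f_+(x)\},$$

where $f_-<0<f_+$ are continuous on ℝ. For a < b, the quadrilateral Ω(a,b) = Ω ∩ {a < x < b} maps conformally onto a unique rectangle (0,L) × (0,π), with vertical sides going to vertical sides. We write $L=L_\Omega(a,b)$. This is π times the extremal distance between the vertical sides.

The following facts are standard [A, Ch. 4].

* **(a)** $L_\Omega(a,b)$ decreases when Ω increases. For a horizontal strip of width h it equals π(b − a)/h.
* **(b)** $L_\Omega(a,b')\ge L_\Omega(a,b)+L_\Omega(b,b')$ for a < b < b′.
* **(c)** $L_\Omega(a,b)=\pi\min\int_{\Omega(a,b)}|\nabla u|^2$. The minimum is over locally Lipschitz functions u, continuous on the closure, that equal 0 on the lower side and 1 on the upper side.

**Lemma 1.** *There is c > 0 with the following property. If 1/2 ≤ ±f± ≤ 3 and n ≥ 1, then Brownian motion from 0 leaves Ω(−1,n) through its right side with probability at least $c\exp(-L_\Omega(-1,n))$.*

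*Proof.* A path from 0 that leaves the box (−1,1) × (−1/2,3) through its top must leave Ω(−1,n) through the upper side. So the upper side has harmonic measure at least an absolute constant c₀ > 0. The same holds for the lower side.

Let s + it be the image of 0 in (0,L) × (0,π). Comparison with the infinite strip gives c₀ ≤ t/π ≤ 1 − c₀. Comparison with the quadrant {x > 0, y < π} gives

$$c_0\le\frac2\pi\arctan\frac{s}{\pi-t}.$$

Thus s and sin t are bounded below by absolute constants. By the maximum principle, the right side has harmonic measure at least sinh s · sin t / sinh L ≥ $ce^{-L}$. ∎

**Lemma 2 (compression).** *Suppose that π/4 ≤ ±f± ≤ 3π/4. Let Ω′ be the channel between f₋ + π/18 and f₊ − π/18. Then, with ℓ = b − a,*

$$L_{\Omega'}(a,b)-\tfrac{18}{25}\ell\ \le\ \tfrac32\left(L_\Omega(a,b)-\tfrac23\ell\right).$$

*Proof.* Let u be the minimiser in (c) for Ω(a,b). Extend it by 0 below and by 1 above to the rectangle S = (a,b) × (−3π/4, 3π/4). Write

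$$u=\frac12+\frac{2y}{3\pi}+v.$$

The function v vanishes on the top and bottom of S, so $\int v_y\,dy=0$ on almost every vertical line. Therefore

$$L_\Omega(a,b)=\tfrac23\ell+\pi\int_S|\nabla v|^2.\tag{3}$$

Let S′ = (a,b) × (−25π/36, 25π/36). Let ψ be the odd continuous piecewise linear function with slope 9/7 on |y| ≤ 7π/36 and slope 1 elsewhere. Then ψ(y) = y + π/18 for y ≥ 7π/36, and (x,y) ↦ (x,ψ(y)) maps S′ onto S. On S′ define

$$\tilde u(x,y)=\frac12+\frac{18y}{25\pi}+\frac{27}{25}\,v(x,\psi(y)).$$

Suppose that y ≥ f₊(x) − π/18. Then y ≥ 7π/36 and u(x,ψ(y)) = 1, so

$$v(x,\psi(y))=\frac2{3\pi}\Big(\frac{25\pi}{36}-y\Big).$$

This gives ũ(x,y) = 1. In the same way, ũ = 0 when y ≤ f₋(x) + π/18. So ũ is admissible in (c) for Ω′(a,b).

The cross term in the energy of ũ again vanishes. Since 1 ≤ ψ′ ≤ 9/7, the change of variables multiplies the energy of v by at most 9/7. Hence

$$L_{\Omega'}(a,b)\le\tfrac{18}{25}\ell+\Big(\frac{27}{25}\Big)^2\frac97\;\pi\int_S|\nabla v|^2.$$

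The numerical factor is 6561/4375 < 3/2, and (3) finishes the proof. ∎

## 3. An identity for staircases

Let Q = {x ≥ |y|}, a closed quadrant. For a non-empty finite set X ⊂ ℂ, put

$$H(X)=\bigcup_{q\in X}(q-Q),\qquad D(X)=\mathbb C\setminus H(X).$$

Call p ∈ X a *corner* of X if X ∩ (p + Q) = {p}. We have D(X) = {x > F(y)}, where

$$F(y)=\max_{q\in X}\big(\operatorname{Re}q-|y-\operatorname{Im}q|\big).$$

The boundary of D(X) is a zigzag with slopes ±1. The local maxima of F correspond to the corners p₁, …, pₘ, where D(X) has interior angle 3π/2. Between them are m − 1 local minima, where the angle is π/2.

Fix a corner p, and translate so that p = 0. Then |F(y)| ≤ |y| and |F′| = 1. So y² + F(y)² is non-decreasing in |y| on each of the two half-lines. It is strictly increasing, because the zigzag contains no circular arc.

Each circle centred at p therefore meets each half of the zigzag exactly once. It follows that

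$$D(X)=p+\exp(\Omega_{X,p})$$

for a channel $\Omega_{X,p}$ whose boundary functions satisfy π/4 ≤ ±f± ≤ 3π/4.

By (a) and (b), the quantity $L_{\Omega_{X,p}}(a,b)-\frac23(b-a)$ is non-negative and increases with the interval (a,b). Let Δ(X,p) be its supremum, which is also its limit as a → −∞ and b → +∞. For p ∈ X define

$$\mu(X,p)=\begin{cases}e^{-3\Delta(X,p)}&\text{if $p$ is a corner of $X$,}\\0&\text{otherwise.}\end{cases}$$

This weight is translation invariant. By (a),

$$p\in X\subset Y\quad\Longrightarrow\quad\mu(Y,p)\le\mu(X,p).\tag{4}$$

**Lemma 3.** *For every non-empty finite set X, $\ \sum_{p\in X}\mu(X,p)=1$.*

*Proof.* Let φ map the upper half-plane conformally onto D(X), with φ(∞) = ∞. Number the corners along the boundary. The Schwarz–Christoffel formula gives

$$\phi'(\zeta)^2=\kappa\,\frac{\prod_{j=1}^m(\zeta-t_j)}{\prod_{j=1}^{m-1}(\zeta-t'_j)},\qquad t_1<t_1'<t_2<\dots<t_{m-1}'<t_m,$$

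where κ ≠ 0 and $\phi(t_j)=p_j$. Expand in partial fractions:

$$\frac{\kappa}{\phi'(\zeta)^2}=\sum_{j=1}^m\frac{\nu_j}{\zeta-t_j}.$$

Interlacing gives $\nu_j>0$, and letting ζ → ∞ gives $\sum_j\nu_j=1$. It remains to show that $\nu_j=\mu(X,p_j)$.

Put $c_1=\frac23|\kappa|^{1/2}$. Integrating φ′, we obtain

$$|\phi(\zeta)-p_j|\sim c_1\nu_j^{-1/2}|\zeta-t_j|^{3/2}\quad(\zeta\to t_j),$$

$$|\phi(\zeta)-p_j|\sim c_1|\zeta-t_j|^{3/2}\quad(\zeta\to\infty).$$

Consider the two circular arcs in D(X) with centre $p_j$ and radii $e^a$ and $e^b$, where a → −∞ and b → +∞. On their preimages we have, uniformly and respectively,

$$|\zeta-t_j|\sim\nu_j^{1/3}(e^a/c_1)^{2/3},\qquad|\zeta-t_j|\sim(e^b/c_1)^{2/3}.$$

In the half-plane, π times the extremal distance between concentric half-circles is the logarithm of the ratio of their radii. By conformal invariance and monotonicity of extremal distance,

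$$L_{\Omega_{X,p_j}}(a,b)=\tfrac23(b-a)-\tfrac13\log\nu_j+o(1).$$

So $\Delta(X,p_j)=-\frac13\log\nu_j$, as required. ∎

Now let B be a planar Brownian motion from 0, and put

$$X_N=\{B_0,B_1,\dots,B_N\},\qquad M_N=E\big[\mu(X_N,0)^{1/2}\big].$$

**Lemma 4.** *For every ε ∈ (0,1/2), there are infinitely many N with $M_N\ge N^{-1/2-\varepsilon}$.*

*Proof.* The points $B_0,\dots,B_N$ are almost surely distinct. By (4),

$$\mu(X_N,B_j)\le\mu(\{B_0,\dots,B_j\},B_j)^{1/2}\;\mu(\{B_j,\dots,B_N\},B_j)^{1/2}.$$

The sequences $(B_{j-k}-B_j)_{0\le k\le j}$ and $(B_{j+k}-B_j)_{0\le k\le N-j}$ are independent Gaussian random walks. Take expectations, sum over j, and apply Lemma 3:

$$1\le\sum_{j=0}^NM_jM_{N-j}\qquad\text{for all }N.$$

If the lemma were false, then $M_N\le C(N+1)^{-1/2-\varepsilon}$ for all N. The sum would be $O(N^{-2\varepsilon})$, a contradiction. ∎

## 4. Proof of the upper bound

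Write g = g(A). After rotating A, we may assume that Λ ∩ (−g/2, g/2) = ∅.

Fix ε ∈ (0,1/4), take a large N as in Lemma 4, and put

$$\rho=N^\varepsilon,\qquad n=(\tfrac12-2\varepsilon)\log N.$$

Let $G_N$ be the event that both of the following hold:

* $|B_t-B_{\lfloor t\rfloor}|\le\rho/2$ for all t ≤ N;
* B − ρ reaches the circle of radius $\rho e^n=N^{1/2-\varepsilon}$ about 0 before time N.

The standard Gaussian tail and exit-time bounds give

$$P(G_N^c)\le CN\exp(-cN^{2\varepsilon}).\tag{5}$$

**The first path.** Let V be the continuous logarithm of (B − ρ)/ρ, started at iπ and stopped when it reaches {x = n}. It is a time-changed Brownian motion.

Suppose that $G_N$ holds and that 0 is a corner of $X_N$. Let $\Omega=\Omega_{X_N,0}-\log\rho$, with boundary functions f±. The disc of radius ρ/2 about −ρ lies in −Q. Hence

$$B_t-\rho\in B_{\lfloor t\rfloor}-Q\subset H(X_N)\qquad(t\le N).$$

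So V avoids Ω + 2πiℤ. By continuity, every point x + iy of V satisfies

$$f_+(x)\le y\le f_-(x)+2\pi.\tag{6}$$

**The second path.** Let U be an independent Brownian motion from 0, stopped at {x = n}. Let Ω′ be the compressed channel of Lemma 2. Its boundary functions have absolute values in [7π/36, 25π/36] ⊂ [1/2, 3]. By Lemmas 1 and 2, the conditional probability given B that U stays in Ω′ is at least

$$c\exp\Big(-\tfrac{18}{25}(n+1)-\tfrac32\Delta(X_N,0)\Big)=c'e^{-18n/25}\mu(X_N,0)^{1/2}.\tag{7}$$

Suppose that U stays in Ω′. Let z be a point of U and z′ a point of V with the same real part. By (6),

$$\frac\pi{18}<\operatorname{Im}(z'-z)<2\pi-\frac\pi{18},$$

that is,

$$\big|\operatorname{Im}\big(z-(z'-i\pi)\big)\big|<\frac{17\pi}{18}.\tag{8}$$

**Rescaling.** Put λ = 9g/(17π), W¹ = λU and W² = λ(V − iπ). Up to time changes, these are independent Brownian motions started at 0 and stopped at {x = λn}.

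By (8), points of W¹ and W² on the same vertical line are at distance less than g/2. So (2) holds with λn in place of n. Taking expectations in (7) and using μ ≤ 1, we get

$$\bar p_{\lambda n}(A)\ge c'e^{-18n/25}\big(M_N-P(G_N^c)\big).$$

Let N → ∞ along the sequence given by Lemma 4. By (5),

$$\lambda\,\xi(A)\le\frac{18}{25}+\frac{1/2+\varepsilon}{1/2-2\varepsilon}.$$

Letting ε → 0 gives λξ(A) ≤ 43/25. Therefore

$$\frac g{2\pi}\,\xi(A)\le\frac{17}{18}\cdot\frac{43}{25}=\frac{731}{450}.\qquad∎$$

## 5. The lower bound and the case of equality

### 5.1 Classical estimates

Let $\mathcal F_n$ be generated by W¹ and W² up to the times $\tau_n^1$ and $\tau^2_n$. Let

$$E_n=\{K_n^1\cap(K_n^2+2\pi i\mathbb Z)=\emptyset\}$$

be the ordinary non-intersection event.

We use Lawler's up-to-constants and separation estimates [L], together with ξ({1}) = 5/4. In the form below they follow from the case A = {1} of the strong approximation theorem and the end- and start-separation lemmas in [B, §1.2]. There are constants c, C, δ > 0 such that the following hold.

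* **(F1)** $P(E_n)\le Ce^{-5n/4}$ for all starting points on the imaginary axis.

* **(F2)** Let $S_m$ be the event that $E_m$ holds and that, for j = 1, 2, the endpoint $W^j(\tau_m^j)$ is at distance at least δ from $K_m^{3-j}+2\pi i\mathbb Z$. For k ≥ 1, whatever the configuration up to level k,
$$P(S_{k+2}\mid\mathcal F_k)\ge c\,P(E_{k+2}\mid\mathcal F_k).$$

* **(F3)** Let W¹ and W² start on the imaginary axis, within δ of iπ and 0 respectively, and let n ≥ 2. With probability at least $ce^{-5n/4}$, the event $E_n$ holds, $K_n^1\cup K_n^2\subset\{x>-1\}$, and in {x ≤ 0} the imaginary parts of $K_n^1$ and $K_n^2$ are within 2 of π + 2πℤ and 2πℤ respectively.

### 5.2 One more forbidden translate increases the exponent

Put $d_m=\operatorname{Im}\big(W^1(\tau^1_m)-W^2(\tau_m^2)\big)$. For s ∈ ℝ let

$$E_n^s=E_n\cap\{0<d_m<2\pi\text{ for all }m\in[0,n]\}\cap\{K_n^1\cap(K_n^2+is)=\emptyset\}.$$

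These events decrease in n, and $E_n^s\in\mathcal F_n$.

**Proposition 5.** *If s ∉ 2πℤ, there are η, C > 0 such that $P(E_n^s)\le Ce^{-(5/4+\eta)n}$ for all n and all starting points on the imaginary axis.*

*Proof.* Constants in this proof may depend on s.

*Step 1: a pattern.* We construct smooth arcs ω¹ from iπ to 3 + iπ and ω² from 0 to 3, horizontal outside {0 < x < 1}, such that

$$\omega^1\cap(\omega^2+2\pi i\mathbb Z)=\emptyset\quad\text{and}\quad\omega^1\text{ crosses }\omega^2+is\text{ transversally}.$$

Let p = 1/2. Since s ∉ 2πℤ, there is a path from p + iπ to p + is in {0 < x < 1} ∖ (p + 2πiℤ). Project it to the cylinder ℂ/2πiℤ. Push its initial point along it by a smooth isotopy of the cylinder with compact support in {0 < x < 1} ∖ {p}. Finish with a local rotation about the terminal point, so that the image of the horizontal direction there is vertical.

Lifting the isotopy gives a diffeomorphism Φ of ℂ that commutes with translation by 2πi. It is the identity near p and outside {0 < x < 1}, and it sends p + iπ to p + is. The arcs ω¹ = Φ([0,3] + iπ) and ω² = Φ([0,3]) have the required properties.

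*Step 2: inserting the pattern.* Let k ≥ 1, n ≥ k + 8 and m = k + 2. We claim that

$$P(E_n\setminus E^s_{k+6}\mid\mathcal F_m)\ge ce^{-5(n-k)/4}\qquad\text{on }S_m.\tag{9}$$

First suppose that 0 < dₘ < 2π, so that δ ≤ dₘ ≤ 2π − δ. Write $z_j=W^j(\tau^j_m)$ and define two guide curves:

* Γ¹ is the segment from z₁ to z₂ + 1 + iπ, followed by ω¹ + z₂ + 1;
* Γ² is the segment from z₂ to z₂ + 1, followed by ω² + z₂ + 1.

Both end on {x = m + 4}. The initial segments have slope at most π in absolute value, and $K^j_m\subset\{x\le m\}$. Hence, on $S_m$, the distance from $\Gamma^j$ to $(\Gamma^{3-j}\cup K_m^{3-j})+2\pi i\mathbb Z$ is bounded below by a positive constant.

Fix a sufficiently small ε > 0. With conditional probability at least c, each path $W^j[\tau_m^j,\tau_{m+4}^j]$ is within uniform distance ε of $\Gamma^j$, up to reparametrisation. This follows from the support theorem. The constant is uniform because, up to translation, the guide curves form a compact family.

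On this event $E_{m+4}$ holds. Transversal crossings persist under small uniform perturbations, so $K^1_{m+4}$ meets $K^2_{m+4}+is$. Thus $E^s_{k+6}$ fails.

In {m + 3 ≤ x ≤ m + 4}, the two paths are now within ε of two horizontal lines at distance π from each other. Apply (F3), translated by z₂ + 4, to their continuations. Since 2 + ε < π, on the event in (F3) each continuation also avoids the past of the other path, modulo 2πi. So $E_n$ holds, which proves (9) in this case.

If dₘ ∉ (0,2π), then $E^s_{k+6}$ has already failed. Translate W¹ by a multiple of 2πi so that dₘ ∈ (0,2π). This does not affect $E_n$, so the same construction proves (9).

*Step 3: iteration.* By (F1) and the strong Markov property,

$$P(E_n\mid\mathcal F_k)\le Ce^{-5(n-k)/4}P(E_{k+2}\mid\mathcal F_k).$$

Together with (F2) and (9), this gives a constant c₂ ∈ (0,1) such that

$$P(E_n\setminus E^s_{k+6}\mid\mathcal F_k)\ge c_2P(E_n\mid\mathcal F_k).$$

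Integrating over $E^s_k\in\mathcal F_k$ yields

$$P(E_n\cap E^s_{k+6})\le(1-c_2)\,P(E_n\cap E^s_k).$$

Iterate over k = 1, 7, 13, … as long as k ≤ n − 8. We get $P(E_n^s)\le C(1-c_2)^{n/6}P(E_n)$, and (F1) completes the proof. ∎

### 5.3 Reduction to a single gap

Assume first that A is finite, and let n > 1.

A *crossing* is a path in {0 ≤ x ≤ n} that meets the left boundary exactly at its initial time and the right boundary exactly at its final time. Write γ ≺ γ′ if γ and γ′ are disjoint crossings and γ starts below γ′.

Every crossing contains a simple arc with the same endpoints, and this arc splits the strip into a lower and an upper part. Two facts follow:

* if γ ≺ γ′, then γ ends below γ′;
* if γ ≺ γ′ ≺ γ″, then γ and γ″ lie on opposite sides of the arc in γ′, so γ ≺ γ″.

Let $\gamma^j$ be the part of $W^j[0,\tau_n^j]$ after its last visit to {x = 0}. Suppose that (2) holds. The starting height of γ¹ minus that of γ² then lies in a component (a,b) of ℝ ∖ Λ. Put w = b − a, so that w ≤ g. Since a, b ∈ Λ,

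$$\gamma^2+ia\ \prec\ \gamma^1\ \prec\ \gamma^2+ia+iw.$$

By transitivity and translation, the crossings γ² + ia + ikw, k ∈ ℤ, form an increasing chain. Hence γ¹ is disjoint from all of them.

Let $\beta^j$ be the part of $\gamma^j$ after its first visit to {x = 1}. Then:

1. β¹ ∩ (β² + ia + iwℤ) = ∅.
2. For every m ∈ [1,n], the height at which β¹ first hits {x = m}, minus the corresponding height for β², lies in (a,b).
3. β¹ ∩ (β² + iΛ) = ∅.

Property 2 is the first fact above, applied to the crossings stopped at {x = m}. For m = 1 it shows that (a,b) is determined by the starting points of β¹ and β².

Let rₙ be the supremum, over starting points on {x = 1}, of the probability that two independent Brownian motions stopped at {x = n} satisfy properties 1–3 for some component (a,b).

Let $\sigma^j_1<\sigma^j_2<\cdots$ be the times at which $W^j$ completes its successive passages from {x = 0} to {x = 1}. These are stopping times, and $\beta^j$ begins at one of them. By gambler's ruin,

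$$\sum_{k\ge1}P(\sigma^j_k<\tau^j_n)=\sum_{k\ge1}(1-1/n)^{k-1}=n.$$

A union bound and the strong Markov property therefore give

$$p_n(A)\le n^2r_n.\tag{10}$$

To bound rₙ, fix the starting points, and hence (a,b). Multiply the paths β¹ − 1 and β² + ia − 1 by 2π/w, and put n′ = 2π(n − 1)/w. Property 1 becomes $E_{n'}$. Properties 1–3 together imply $E^s_{n'}$ for every

$$s=2\pi(\theta-a)/w,\qquad\theta\in\Lambda.$$

By (F1), the probability is at most $C\exp(-\frac{5\pi}{2w}(n-1))$. Since w ≤ g, (10) gives

$$\xi(A)\ge\frac{5\pi}{2g}.$$

Now suppose that A is not a regular polygon. If w < g, the rate 5π/(2w) is already larger than 5π/(2g).

If w = g, there exists θ ∈ Λ ∖ (a + gℤ). Indeed, otherwise Λ would be a subset of a + gℤ with no gap longer than g. It would then equal a + gℤ, and A would be a regular polygon. For this θ we have s ∉ 2πℤ, so Proposition 5 again gives a rate larger than 5π/(2g).

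There are only finitely many components (a,b) modulo 2π. So (10) gives ξ(A) > 5π/(2g).

### 5.4 End of the proof of the Theorem

Let A be infinite. Choose θ₀ ∈ Λ and define

$$\theta_{k+1}=\max\big(\Lambda\cap(\theta_k,\theta_k+g]\big).$$

The maximum exists because Λ is closed and has no gap longer than g. Also $\theta_{k+2}>\theta_k+g$. So the points $e^{i\theta_k}$ with $\theta_k<\theta_0+2\pi$ form a finite set A′ ⊂ A with g(A′) = g.

Add finitely many points of A to A′ so that it has more than 2π/g points. Then g(A′) is still g, and A′ is not a regular polygon. By monotonicity and §5.3,

$$\xi(A)\ge\xi(A')>\frac{5\pi}{2g}.$$

Finally, a regular polygon with m vertices has g = 2π/m, so equality holds for it by (B3). ∎

## 6. Proof of the Corollary

For 0 < α < 2π we have $g(C_\alpha)=2\pi-\alpha$, and $C_\alpha$ is not a regular polygon. The Theorem gives

$$\frac{5\pi}{2(2\pi-\alpha)}<\xi(C_\alpha)\le\frac{731\pi}{225(2\pi-\alpha)}.$$

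The right side is less than 2 exactly when α < 169π/450. Part 1 follows from (B2).

At α = 3π/4 the left side equals 2, so $\xi(C_{3\pi/4})>2$. By the continuity in (B1), $\xi(C_\alpha)>2$ for some α < 3π/4. Part 2 follows from (B2), since $\mathcal E_{C_\alpha}$ decreases with α.

For 0 < θ < π, the set $\{1,e^{i\theta}\}$ has g = 2π − θ and is not a regular polygon. For θ = 0 and θ = π it is a regular polygon. This proves Part 3. ∎
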